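\documentclass[letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ellinfty}{\ell^\infty(X)}
\newcommand{\SCinf}{\textup{(SC$_\infty$)}}

\title{A short proof of the nonlinear parabolic characterization of stochastic completeness at infinity on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bianchi, Hua, Setti and Wojciechowski showed that a weighted graph is stochastically complete at infinity exactly when bounded solutions of the filtration equation
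\[
(\partial_t+\Delta\Phi)u=0
\]
are determined by their initial data. We give a short proof of their theorem in full, including existence, the comparison principle and the infinite multiplicity of solutions on incomplete graphs. Comparison is obtained by maximizing a penalized integral of $\Phi u-\Phi v$ over time intervals, which produces a bounded subsolution of a linear equation. Nonuniqueness follows from the maximum principle for $\Delta+1$ on finite sets. Apart from textbook analysis, the only result we use is the linear criterion of Keller and Lenz. The same tools also prove the characterization by the generalized mass balance.
\end{abstract}

\section{Introduction}

A Riemannian manifold is stochastically complete if its Brownian motion almost surely has infinite lifetime. This is classically equivalent to uniqueness of bounded solutions of the heat equation, see~\cite{Gri}. Grillo, Ishige and Muratori~\cite{GIM} found that the heat equation can be replaced here by equations of fast diffusion type. Together with Punzo~\cite{GIMP}, they then treated every filtration equation with a continuous, nondecreasing and nonconstant nonlinearity.

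In the discrete setting, one considers a weighted graph $G=(X,w,\kappa,\mu)$ with edge weight $w$, killing term $\kappa$ and measure $\mu$, and its formal Laplacian
\[
\Delta f(x)=\frac1{\mu(x)}\sum_{y\in X}w(x,y)\bigl(f(x)-f(y)\bigr)+\frac{\kappa(x)}{\mu(x)}f(x).
\]
Let $e^{-tL}$ be the associated minimal heat semigroup. The following notion is due to Keller and Lenz~\cite{KL}. For $\kappa=0$ it is the usual stochastic completeness.

\begin{definition}[Stochastic completeness at infinity]
We say that \SCinf{} holds for $G$ if
\[
e^{-tL}1+\int_0^te^{-sL}(\kappa/\mu)\dd s=1\qquad\text{for all }t>0.
\]
\end{definition}

Let $\mathcal I$ be the set of continuous, nondecreasing, nonconstant functions $\phi\colon\R\to\R$ with $\phi(0)=0$, and write $\Phi u:=\phi\circ u$. We study the Cauchy problem for the filtration, or generalized porous medium, equation
\begin{equation}\tag{GPME}\label{eq:GPME}
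(\partial_t+\Delta\Phi)u=0\quad\text{on }(0,T)\times X,\qquad u(0,\cdot)=u_0.
\end{equation}
Schmidt and Zimmermann~\cite{SZ} carried the elliptic part of~\cite{GIMP} over to graphs. The parabolic part is the main theorem of Bianchi, Hua, Setti and Wojciechowski~\cite[Theorem~6.2]{BHSW}, and our purpose is to simplify its proof.

\begin{mainthm}[see Theorem~\ref{thm:main}]\label{thm:A}
Let $\phi\in\mathcal I$, $u_0\in\ellinfty$ and $T>0$. Then~\eqref{eq:GPME} has exactly one bounded pointwise solution if \SCinf{} holds, and infinitely many if it fails.
\end{mainthm}

The only earlier proof known to us is that of~\cite{BHSW}. Its uniqueness half uses the extremal solutions of~\cite{BHSW2}, a concave modulus of continuity as in~\cite{GIMP}, Jensen's inequality and the weak Omori--Yau principle. The comparison principle needs a Kato inequality in addition. We replace all of this by the observation that, if $u$ is a subsolution starting below a supersolution $v$, then
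\[
h(x)=\max_{0\le s\le t\le T}\left(\int_s^t(\Phi u-\Phi v)(r,x)\dd r-\eps(s+t)\right)
\]
satisfies the \emph{linear} inequality $(\Delta+\beta)h\le0$ for some $\beta>0$. We have not seen this function used before, but its ingredients are classical. Integration in time is familiar from the Stefan problem~\cite{Duv}, and uniform continuity of $\phi$ substitutes for a Lipschitz bound already in~\cite{BC}. Linear penalties and suprema of subsolutions are standard in the theory of maximum principles.

For nonuniqueness we keep the strategy of~\cite{GIMP,BHSW}: impose a constant value $\alpha$ outside an exhaustion and recover $\phi(\alpha)$ from the time integral of $\Phi u$. Our barrier has the same profile as the barriers of~\cite{BHSW}, but we compare with respect to $\Delta+1$ instead of $\Delta$. The estimate then holds on the whole graph with one explicit constant. This removes the localization to superlevel sets and the matching of barriers along their boundaries.

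We also reprove the second main result of~\cite{BHSW}, which is Theorem~7.4 there. It concerns the \emph{generalized mass balance}
\begin{equation}\tag{MB}\label{eq:MB}
\sum_{x\in X}u(t,x)\mu(x)+\int_0^t\sum_{x\in X}\kappa(x)\phi(u(s,x))\dd s=\sum_{x\in X}u_0(x)\mu(x),
\end{equation}
required for all $t\in[0,T]$, and the growth condition
\begin{equation}\tag{LG}\label{eq:LG}
\limsup_{r\downarrow0}\phi(r)/r<\infty.
\end{equation}

\begin{mainthm}[see Theorem~\ref{thm:mass}]\label{thm:B}
Let $\phi\in\mathcal I$ take a strictly positive value, and suppose that $\mu(X)<\infty$ or that~\eqref{eq:LG} holds. Then \SCinf{} is equivalent to the validity of~\eqref{eq:MB} for all nonnegative bounded pointwise solutions of finite initial mass.
\end{mainthm}

Section~\ref{sec:setting} contains the notation and the linear background, and Section~\ref{sec:existence} constructs solutions. The two halves of Theorem~\ref{thm:A} are proved in Sections~\ref{sec:unique} and~\ref{sec:nonunique} and assembled in Section~\ref{sec:main}. Section~\ref{sec:mass} proves Theorem~\ref{thm:B}. No result of~\cite{BHSW,BHSW2,GIMP} is assumed.

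\section{Notation and linear background}\label{sec:setting}

This section fixes the setting, states the one result that we quote, and records three elementary facts.

A \emph{graph} $G=(X,w,\kappa,\mu)$ consists of a countable set $X$, functions $\mu\colon X\to(0,\infty)$ and $\kappa\colon X\to[0,\infty)$, and a symmetric $w\colon X\times X\to[0,\infty)$ with $w(x,x)=0$ and $\sum_yw(x,y)<\infty$ for all $x$. Local finiteness is not required. We put $K:=\kappa/\mu=\Delta1$ and fix finite sets $\Om_n\uparrow X$.

Since $w(x,\cdot)$ is summable, $\Delta$ is defined on $\ellinfty$, and $|\Delta f(x)|\le c_x\|f\|_\infty$ with $c_x$ independent of $f$. By dominated convergence and Fubini's theorem, $\Delta$ commutes with bounded pointwise limits and with time integrals of bounded functions. We use this without further comment.

\begin{definition}[Bounded pointwise solution]
Let $\mathcal B_T$ be the space of bounded functions $u\colon[0,T]\times X\to\R$ with $u(\cdot,x)\in C([0,T])\cap C^1((0,T))$ for each $x$. A \emph{bounded pointwise solution} on $[0,T]$, or \emph{solution} for short, is a function $u\in\mathcal B_T$ that satisfies~\eqref{eq:GPME} at every point. A \emph{global solution} is a bounded function on $[0,\infty)\times X$ that is a solution on every $[0,T]$.
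\end{definition}

\begin{proposition}[{Keller--Lenz~\cite[Theorem~1]{KL}}]\label{prop:KL}
Let $\beta>0$. Then \SCinf{} holds if and only if $h=0$ is the only function $0\le h\in\ellinfty$ with $(\Delta+\beta)h\le0$.
\end{proposition}

\begin{lemma}\label{lem:max}
Let $f\in\ellinfty$ and $g\in C([0,T])\cap C^1((0,T))$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f$ attains a nonnegative maximum at $x$, then $\Delta f(x)\ge0$.
\item Let $\Om\subseteq X$ be finite and $\beta>0$. If $(\Delta+\beta)f\le0$ on $\Om$ and $f\le0$ outside $\Om$, then $f\le0$.
\item If $g(0)\le0$, and $g'\le0$ at all points of $(0,T)$ where $g>0$, then $g\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), every term of $\Delta f(x)$ is nonnegative. If (b) failed, $f$ would attain a strictly positive maximum at a point of $\Om$, and there $(\Delta+\beta)f>0$ by~(a). For (c), suppose that $g(t)>0$ and let $s<t$ be the last time with $g(s)\le0$. Then $g'\le0$ on $(s,t)$, so $g(t)\le g(s)\le0$, a contradiction.
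\end{proof}

\section{Finite subgraph approximation and bounded solutions}\label{sec:existence}

In this section we construct solutions by the compactness argument of~\cite[proof of Theorem~5.2]{BHSW}. Truncating $\phi$ makes a comparison principle unnecessary.

\begin{proposition}\label{prop:existence}
Let $\phi\in\mathcal I$, $u_0\in\ellinfty$ and $\alpha\in\R$. Put
\[
A:=\min\{0,\alpha,\inf u_0\}\qquad\text{and}\qquad B:=\max\{0,\alpha,\sup u_0\}.
\]
There are functions $u_n^\alpha\colon[0,\infty)\times X\to[A,B]$, of class $C^1$ in time, such that
\begin{equation}\label{eq:finite}
(\partial_t+\Delta\Phi)u_n^\alpha=0\ \text{ and }\ u_n^\alpha(0,\cdot)=u_0\ \text{ on }\Om_n,
\qquad u_n^\alpha=\alpha\ \text{ outside }\Om_n.
\end{equation}
Every subsequence of $(u_n^\alpha)$ has a pointwise convergent subsequence, and each limit is a global solution with initial datum $u_0$.
\end{proposition}

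\begin{proof}
The conclusion involves only $\phi|_{[A,B]}$, so we may redefine $\phi$ to be constant on $(-\infty,A]$ and on $[B,\infty)$. Then~\eqref{eq:finite} is a finite system of ordinary differential equations with a bounded continuous right-hand side. By Peano's theorem it has a solution $u_n$ on $[0,\infty)$.

If $u_n(t,x)>B$, then $x\in\Om_n$ and $\Phi u_n(t,\cdot)$ attains its maximum $\phi(B)\ge0$ at $x$. Hence $\partial_tu_n(t,x)\le0$ by Lemma~\ref{lem:max}(a), and Lemma~\ref{lem:max}(c) gives $u_n\le B$. Symmetrically, $u_n\ge A$.

Since $|\partial_tu_n(t,x)|\le c_x\sup|\phi|$, the Arzel\`a--Ascoli theorem and a diagonal argument give the convergent subsequences. Each limit $u$ is continuous in time and inherits from~\eqref{eq:finite} the identity
\[
u(t,x)=u_0(x)-\int_0^t\Delta\Phi u(s,x)\dd s.
\]
The integrand is continuous, so $u$ is a global solution.
\end{proof}

From now on, $u^\alpha$ denotes any one of these limits.

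\section{Comparison from stochastic completeness at infinity}\label{sec:unique}

We now prove the comparison principle, which contains uniqueness. Theorem~\ref{thm:A} needs only the case $\Om=X$. The case of finite $\Om$ has the same proof and is used in Section~\ref{sec:mass}.

\begin{theorem}[\SCinf{} implies comparison]\label{thm:comparison}
Let $\phi\in\mathcal I$ and $\Om\subseteq X$. Suppose that \SCinf{} holds or that $\Om$ is finite. Let $u,v\in\mathcal B_T$ satisfy
\[
(\partial_t+\Delta\Phi)u\le(\partial_t+\Delta\Phi)v\qquad\text{on }(0,T)\times\Om.
\]
If $u(t,x)\le v(t,x)$ whenever $t=0$ or $x\notin\Om$, then $u\le v$ on $[0,T]\times X$.
\end{theorem}

\begin{proof}
Put $d:=u-v$ and $z:=\Phi u-\Phi v$, so that $\partial_td+\Delta z\le0$ on $(0,T)\times\Om$. Fix $\eps>0$. As $\phi$ is nondecreasing and uniformly continuous on bounded sets, there is $\delta>0$ such that
\begin{equation}\label{eq:delta}
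d\ge\delta\quad\text{wherever}\quad z\ge\eps.
\end{equation}
Define
\begin{equation}\label{eq:h}
h(x):=\max_{0\le s\le t\le T}\left(\int_s^tz(r,x)\dd r-\eps(s+t)\right).
\end{equation}
This function is bounded, and the choice $s=t=0$ shows that $h\ge0$. It vanishes outside $\Om$, where $z\le0$.

Suppose that $h(x)>0$, and let $(s,t)$ be a maximizer for this $x$. Then $x\in\Om$ and $s<t$. Since $t$ can be decreased, the derivative in $t$ of the expression in~\eqref{eq:h} is nonnegative, that is, $z(t,x)\ge\eps$. If $s>0$, then $s$ can be decreased as well, which gives $z(s,x)\le-\eps$ and hence $d(s,x)<0$. If $s=0$, then $d(s,x)\le0$ by hypothesis. With~\eqref{eq:delta}, we have in both cases
\[
d(s,x)\le0\qquad\text{and}\qquad d(t,x)\ge\delta.
\]
Keep $s,t$ fixed and set $f:=\int_s^tz(r,\cdot)\dd r$. By~\eqref{eq:h}, $f-h\le\eps(s+t)$ on $X$, with equality at $x$. Lemma~\ref{lem:max}(a) therefore yields
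\[
\Delta h(x)\le\Delta f(x)=\int_s^t\Delta z(r,x)\dd r\le d(s,x)-d(t,x)\le-\delta.
\]
If instead $h(x)=0$, then $\Delta h(x)\le0$ because $h\ge0$. Thus $(\Delta+\beta)h\le0$ on $X$ for any $\beta>0$ with $\beta\|h\|_\infty\le\delta$. It follows that $h=0$, by Proposition~\ref{prop:KL} under \SCinf{} and by Lemma~\ref{lem:max}(b) for finite $\Om$.

Letting $\eps\downarrow0$, we find that $z(\cdot,x)$ has nonpositive integral over every interval, so $z\le0$. Finally, let $0<t<T$ and $d(t,x)>0$. Then $x\in\Om$ and $z(t,x)\ge0$, so $z(t,\cdot)$ attains the maximum $0$ at $x$. Hence $\partial_td(t,x)\le-\Delta z(t,x)\le0$, and Lemma~\ref{lem:max}(c) gives $d\le0$.
\end{proof}

\section{Multiplicity from incompleteness at infinity}\label{sec:nonunique}

We next show that, on an incomplete graph, the number $\phi(\alpha)$ can be read off from the restriction of $u^\alpha$ to any time interval $[0,T]$.

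\begin{theorem}[Failure of \SCinf{} separates the solutions]\label{thm:separation}
Suppose that \SCinf{} fails. There is a sequence $(x_k)$ in $X$ such that, for all $\phi\in\mathcal I$, $u_0\in\ellinfty$, $\alpha\in\R$ and $T>0$,
\[
\lim_{k\to\infty}\frac1T\int_0^T\phi(u^\alpha(t,x_k))\dd t=\phi(\alpha).
\]
In particular, $u^{\alpha}$ and $u^{\alpha'}$ differ on $[0,T]\times X$ whenever $\phi(\alpha)\ne\phi(\alpha')$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:KL} provides $U\ge0$ with $\sup U=1$ and $(\Delta+1)U\le0$. Choose $x_k$ with $U(x_k)\to1$, and note that
\[
1-U\ge0\qquad\text{and}\qquad(\Delta+1)(1-U)\ge1+K.
\]
The function $H_n:=\int_0^T\bigl(\Phi u_n^\alpha(t,\cdot)-\phi(\alpha)\bigr)\dd t$ vanishes outside $\Om_n$. On $\Om_n$, integrating~\eqref{eq:finite} gives
\[
|(\Delta+1)H_n|=\bigl|u_0-u_n^\alpha(T,\cdot)-T\phi(\alpha)K+H_n\bigr|\le C(1+K),
\]
where $C:=B-A+T(\phi(B)-\phi(A))$. Lemma~\ref{lem:max}(b), applied to the functions $\pm H_n-C(1-U)$, shows that $|H_n|\le C(1-U)$ on $X$. Passing to the limit along the subsequence that defines $u^\alpha$, we obtain
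\[
\left|\int_0^T\phi(u^\alpha(t,x))\dd t-T\phi(\alpha)\right|\le C\bigl(1-U(x)\bigr)\qquad\text{for all }x\in X.
\]
Now take $x=x_k$ and let $k\to\infty$.
\end{proof}

\section{The parabolic characterization}\label{sec:main}

The last three sections give Theorem~\ref{thm:A}, together with all the further assertions of~\cite[Theorem~6.2]{BHSW}.

\begin{theorem}[Characterization of \SCinf{}]\label{thm:main}
For any graph $G$, these conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \SCinf{} holds.
\item For all $T>0$, $u_0\in\ellinfty$ and $\phi\in\mathcal I$, there is exactly one solution on $[0,T]$.
\item For some $T>0$, $u_0\in\ellinfty$ and $\phi\in\mathcal I$, there is at most one solution on $[0,T]$.
\item For some $T>0$ and $\phi\in\mathcal I$, every solution on $[0,T]$ with $u_0=0$ vanishes.
\item For some $T>0$ and $\phi\in\mathcal I$, any $u,v\in\mathcal B_T$ with $u(0,\cdot)\le v(0,\cdot)$ and $(\partial_t+\Delta\Phi)u\le(\partial_t+\Delta\Phi)v$ on $(0,T)\times X$ satisfy $u\le v$.
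\item For all $u_0\in\ellinfty$ and $\phi\in\mathcal I$, there is exactly one global solution.
\end{enumerate}
When they hold, \textup{(v)} is true for all $T$ and $\phi$. When they fail, each pair $u_0\in\ellinfty$, $\phi\in\mathcal I$ admits a continuum of global solutions, no two of which agree on any $[0,T]\times X$ with $T>0$. For $u_0=0$, these can be taken nonnegative if $\phi$ is nonconstant on $[0,\infty)$, and nonpositive otherwise.
\end{theorem}

\begin{proof}
Assume (i). Theorem~\ref{thm:comparison} with $\Om=X$ gives (v) for all $T$ and $\phi$, and hence uniqueness. Existence comes from Proposition~\ref{prop:existence}, so (ii) and (vi) hold. The implications (ii)~$\Rightarrow$~(iv)~$\Rightarrow$~(iii) and (v)~$\Rightarrow$~(iii) are clear.

Suppose that (i) fails. The interval $\phi(\R)$ is nondegenerate. Choose one preimage $\alpha$ of each of its points. By Theorem~\ref{thm:separation}, the corresponding global solutions $u^\alpha$ are pairwise distinct on every $[0,T]\times X$. Thus (iii) and (vi) fail, which completes the equivalence.

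Finally, let $u_0=0$. Then $u^\alpha$ takes its values between $0$ and $\alpha$. It suffices to choose the parameters $\alpha$ in $[0,\infty)$ if $\phi$ is nonconstant there, and in $(-\infty,0]$ otherwise.
\end{proof}

\section{The generalized mass balance}\label{sec:mass}

In this section we prove Theorem~\ref{thm:B}. Steps~1 and~3 below follow~\cite{BHSW}. Step~2 replaces the no-flux lemma of that paper, and the theory of extended resolvents behind it, by a test against finitely supported approximations of $1$. Such approximations are a known tool for stochastic completeness, see~\cite[Section~3]{HKLMS}.

Write $\langle f,g\rangle:=\sum_xf(x)g(x)\mu(x)$. If $f$ is bounded and $g$ is finitely supported, the symmetry of $w$ gives $\langle\Delta f,g\rangle=\langle f,\Delta g\rangle$, all sums being absolutely convergent.

\begin{theorem}[\SCinf{} and mass balance]\label{thm:mass}
Let $\phi\in\mathcal I$, $T>0$ and $0\le u_0\in\ell^1(X,\mu)\cap\ellinfty$.
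\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that \SCinf{} holds, and that $\mu(X)<\infty$ or $\phi$ satisfies~\eqref{eq:LG}. Then the solution on $[0,T]$ with initial datum $u_0$ is nonnegative and satisfies~\eqref{eq:MB}.
\item Suppose that \SCinf{} fails and that $\phi$ takes a strictly positive value. Then some nonnegative solution on $[0,T]$ with initial datum $u_0$ violates~\eqref{eq:MB}.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: No mass is created.} Under the hypotheses of (a), uniqueness shows that the solution $u$ equals $u^0$. It is thus a limit of the functions $u_n:=u_n^0\ge0$, which vanish outside $\Om_n$. Since $\Delta\one_{\Om_n}\ge K$ on $\Om_n$,
\[
\partial_t\langle u_n,1\rangle=-\langle\Delta\Phi u_n,\one_{\Om_n}\rangle=-\langle\Phi u_n,\Delta\one_{\Om_n}\rangle\le-\langle\Phi u_n,K\rangle.
\]
Put $F_t:=\int_0^t\Phi u(s,\cdot)\dd s\ge0$. Integration and Fatou's lemma give
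\begin{equation}\label{eq:half}
\langle u(t,\cdot),1\rangle+\langle F_t,K\rangle\le\langle u_0,1\rangle.
\end{equation}
Moreover, $F_t\in\ell^1(X,\mu)$. For $\mu(X)<\infty$, this holds because $F_t$ is bounded. Under~\eqref{eq:LG}, it follows from~\eqref{eq:half}, because $\Phi u$ is at most a constant multiple of $u$.

\medskip\noindent
\textbf{Step 2: No mass is lost.} By Lemma~\ref{lem:max}(b), the finite square linear system
\[
(\Delta+1)e_n=1+K\ \text{ on }\Om_n,\qquad e_n=0\ \text{ outside }\Om_n
\]
has trivial kernel, and hence a solution. The same lemma gives $0\le e_n\le e_{n+1}\le1$. The limit $e$ satisfies $(\Delta+1)(1-e)=0$, so $e=1$ by Proposition~\ref{prop:KL}. Outside $\Om_n$ we have $\Delta e_n\le0$, and therefore $\Delta e_n\le K+1-e_n$ on all of $X$. As $\Delta F_t=u_0-u(t,\cdot)$, we get
\[
\langle u_0-u(t,\cdot),e_n\rangle=\langle F_t,\Delta e_n\rangle\le\langle F_t,K\rangle+\langle F_t,1-e_n\rangle.
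\]
By dominated convergence, letting $n\to\infty$ gives the reverse of~\eqref{eq:half}. This proves~(a).

\medskip\noindent
\textbf{Step 3: The incomplete case.} Under the hypotheses of (b), pick $\alpha>0$ with $\phi(\alpha)>0$. Theorem~\ref{thm:comparison} with $\Om=\Om_n$ gives $u_n^0\le u_n^\alpha$. Along a common subsequence we obtain solutions $0\le u^0\le u^\alpha$. By Theorem~\ref{thm:separation}, they differ at some time $t\le T$. If $u^0$ satisfies~\eqref{eq:MB}, then at that time the left-hand side of~\eqref{eq:MB} for $u^\alpha$ strictly exceeds the finite number $\langle u_0,1\rangle$. So one of the two solutions violates~\eqref{eq:MB}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHSW}
D.~Bianchi, B.~Hua, A.~G.~Setti and R.~K.~Wojciechowski,
\emph{Nonlinear parabolic characterizations of stochastic completeness at infinity on weighted graphs}, arXiv:2608.11931 (2026).

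\bibitem{BHSW2}
D.~Bianchi, B.~Hua, A.~G.~Setti and R.~K.~Wojciechowski,
\emph{The generalized porous medium equation on graphs: well-posedness, extinction, and mass conservation}, arXiv:2607.23091 (2026).

\bibitem{BC}
H.~Brezis and M.~G.~Crandall,
\emph{Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$}, J. Math. Pures Appl. 58 (1979), 153--163.

\bibitem{Duv}
G.~Duvaut,
\emph{R\'esolution d'un probl\`eme de Stefan (fusion d'un bloc de glace \`a z\'ero degr\'e)}, C. R. Acad. Sci. Paris S\'er. A 276 (1973), 1461--1463.

\bibitem{Gri}
A.~Grigor'yan,
\emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999), 135--249.

\bibitem{GIM}
G.~Grillo, K.~Ishige and M.~Muratori,
\emph{Nonlinear characterizations of stochastic completeness}, J. Math. Pures Appl. 139 (2020), 63--82.

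\bibitem{GIMP}
G.~Grillo, K.~Ishige, M.~Muratori and F.~Punzo,
\emph{A general nonlinear characterization of stochastic incompleteness}, arXiv:2301.07942 (2023).

\bibitem{HKLMS}
S.~Haeseler, M.~Keller, D.~Lenz, J.~Masamune and M.~Schmidt,
\emph{Global properties of Dirichlet forms in terms of Green's formula}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1412.3355.

\bibitem{KL}
M.~Keller and D.~Lenz,
\emph{Dirichlet forms and stochastic completeness of graphs and subgraphs}, J. Reine Angew. Math. 666 (2012), 189--223; arXiv:0904.2985.

\bibitem{SZ}
M.~Schmidt and I.~Zimmermann,
\emph{A non-linear characterization of stochastic completeness of graphs}, arXiv:2403.15125 (2024).

\end{thebibliography}

\end{document}
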